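\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E_\varphi^r}
\newcommand{\om}{\omega_\varphi^r}
\newcommand{\omt}{\widetilde\omega_\varphi^r}
\newcommand{\M}{\mathfrak M}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Polynomial approximation with arbitrary $A^*$ and doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Direct, inverse and realization theorems for weighted polynomial approximation are established for every $A^*$ weight, with no assumption on its zeros or its local variation. In the modulus of smoothness that we use, each difference is multiplied by the least value of the weight at its nodes. With a modulus based on local approximation, the same theorems hold for every doubling weight and all $0<p\le\infty$. Conversely, the direct and inverse theorems force the weight to be doubling on each compact subinterval of $(-1,1)$, although not at the endpoints.
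\end{abstract}

\section{Introduction}

By a weight we mean a measurable function $w:[-1,1]\to[0,\infty)$ that does not vanish almost everywhere; we extend it by zero to the real line. An integrable weight is \emph{doubling} if $\int_{2I}w\le L\int_Iw$ for every interval $I\subset[-1,1]$, where $\lambda I$ is the interval of length $\lambda|I|$ concentric with $I$. It is an \emph{$A^*$ weight} (see \cite{mt2000}) if, for every such $I$,
\begin{equation}\label{astar}
w(x)\le \frac{L^*}{|I|}\int_I w,\qquad x\in I .
\end{equation}

We treat all exponents $0<p\le\infty$ at once. Put $\kappa:=\min\{1,p\}$, $\|f\|_I:=\|f\|_{L_p(I)}$ and $\|f\|:=\|f\|_{[-1,1]}$, and write $\|\cdot\|_{C(I)}$ for the maximum norm. Weights are always assumed to be in $L_p$, and $W(I):=\|w\|_I$. We write $w\in\D_p$ if
\begin{equation}\label{Dp}
W(2I)\le L\,W(I)\qquad\text{for all intervals } I\subset[-1,1].
\end{equation}
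For $p<\infty$ this says that $w^p$ is doubling. Every $A^*$ weight lies in every $\D_p$, and $\D_\infty$ is strictly larger than $A^*$ (see Section~\ref{secw}).

Let $\Pi_n$ be the set of algebraic polynomials of degree less than $n$, let $L_p^w$ be the set of measurable real functions with $\|wf\|<\infty$, and let
\[
E_n(f,I)_w:=\inf_{P\in\Pi_n}\|w(f-P)\|_I,\qquad E_n(f)_w:=E_n(f,[-1,1])_w .
\]
Finally, $\varphi(x):=\sqrt{1-x^2}$ and
\[
\Delta_h^r(f,x):=\sum_{i=0}^r(-1)^{r-i}\binom ri f(x-rh/2+ih),
\]
with the value $0$ if a node lies outside $[-1,1]$.

Our starting point is the following result of K.~A.~Kopotun, which extends a theorem of Mastroianni and Totik \cite[Theorem 1.4]{mt2001} on generalized Jacobi weights.

\begin{theorema}[{\cite[Theorems 6.1 and 7.1]{k}}]\label{kthm}
Let $p=\infty$, $z_1,\dots,z_M\in[-1,1]$ and $\rho(h,x):=h\varphi(x)+h^2$. Let $w$ be an $A^*$ weight such that $w(x)\sim w(y)$ whenever, for some $\e>0$, $|x-y|\le\rho(\e,x)$ and $\dist([x,y],z_j)\ge\rho(\e,z_j)$ for all $j$. Then, for $r\in\N$, $\vt>0$ and $f\in L_\infty^w$,
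\[
E_n(f)_w\le c\,\omega^*(f,\vt/n),\qquad n\ge N(r,\vt,w),
\]
and
\[
\omega^*(f,1/n)\le cn^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_w,\qquad n\in\N .
\]
Here, with $Z_{j,t}:=\{x\in[-1,1]:|x-z_j|<\rho(t,z_j)\}$,
\[
\omega^*(f,t):=\sup_{0<h\le t}\|w\Delta^r_{h\varphi}(f,\cdot)\|_{X_h}+\sum_{j=1}^ME_r(f,Z_{j,t})_w ,
\]
where $X_h$ is the set of $x$ for which $[x-rh\varphi(x)/2,x+rh\varphi(x)/2]$ meets no $Z_{j,h}$.
\end{theorema}

The analogue for $p<\infty$, under the same restriction on the local behavior of the weight, is in \cite{ksing}. For general doubling weights, the theorems of \cite{mt2001,kacta} concern a different problem, in which $w$ is replaced by an average $w_n$ that depends on the degree. Whether matching theorems exist for a general doubling weight itself is asked in the introduction of \cite{ksing}. Damelin \cite{dam} recently characterized the continuous positive weights for which $E_n(f)_w\le\eta_n\|wf'\|$ with some $\eta_n\to0$. That is a question about estimates through the derivative, and it does not cover weights with interior zeros.

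Our aim is to remove the restrictions in Theorem~\ref{kthm}, to answer the question from \cite{ksing}, and to see how far the doubling condition is necessary. For a modulus $\M$ of order $r$, consider the estimates
\begin{align}
E_n(f)_w&\le c(\vt)\,\M(f,\vt/n),\qquad n\ge r,\quad \vt>0,\label{J}\\
\M(f,1/n)&\le cn^{-r}\Big(\sum_{k=1}^nk^{r\kappa-1}E_k(f)_w^\kappa\Big)^{1/\kappa},\qquad n\in\N.\label{B}
\end{align}
We prove the following for all $0<p\le\infty$ and $r\in\N$.
\begin{enumerate}[\rm(a)]
\item For \emph{every} $A^*$ weight, \eqref{J} and \eqref{B} hold with the modulus
\begin{equation}\label{omega}
\om(f,t)_w:=\sup_{0<h\le t}\Big\|\min_{0\le i\le r}w\big(\cdot+(i-r/2)h\varphi(\cdot)\big)\,\Delta^r_{h\varphi(\cdot)}(f,\cdot)\Big\| .
\end{equation}
\item For \emph{every} $w\in\D_p$, they hold with the local modulus $\E$ defined in \eqref{local}.
\item If they hold with either modulus for some weight, then this weight satisfies \eqref{Dp} on each compact subinterval of $(-1,1)$.
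\end{enumerate}
Statements (a) and (b) are contained in Theorems~\ref{direct} and~\ref{inverse}, and Theorem~\ref{real} is the corresponding realization result. Their constants depend on the weight only through $L^*$ or $L$. Statement (c) is Theorem~\ref{nec}. Proposition~\ref{endp} shows that it cannot in general be extended to the endpoints; we do not describe all admissible behaviors of $w$ there. For the weights in Theorem~\ref{kthm}, $\omega^*$ is equivalent to $\om$ for small $t$ (Remark~\ref{compare}), so (a) agrees with that theorem on its class.

For Jacobi weights, a modulus close to \eqref{omega} was used by Kopotun, Leviatan and Shevchuk \cite{kls}. The main tool for (a) is a Whitney inequality for all $A^*$ weights (Theorem~\ref{whitney}). Its proof adapts the self-correction method of low degree testing \cite{rs}.

In Sections~\ref{secw}--\ref{secreal}, the constants $c$ and those implicit in $\sim$ depend only on $p$, $r$, $L$ (or $L^*$) and the parameters $\vt,\nu,m,\Lambda$ where these occur.

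\section{Some properties of doubling and $A^*$ weights}\label{secw}

\begin{lemma}\label{basic}
Let $w\in\D_p$ and let $I\subset J\subset[-1,1]$ be intervals. Then, with $s$ depending only on $L$,
\begin{equation}\label{growth}
W(J)\le c(|J|/|I|)^sW(I),
\end{equation}
and
\begin{equation}\label{fixed}
W(I)\|Q\|_{C(I)}\le c\|wQ\|_I,\qquad Q\in\Pi_{r+1}.
\end{equation}
Moreover, for $\nu\in\N$, we have $\|w\varphi^\nu\|_I\sim W(I)\|\varphi\|^\nu_{C(I)}$ and $w\varphi^\nu\in\D_p$.
\end{lemma}

\begin{proof}
The interval $2I\cap J$ either equals $J$ or has length at least $3|I|/2$, so \eqref{growth} follows by iteration. By Markov's inequality, $|Q|\ge\|Q\|_{C(I)}/2$ on a subinterval of $I$ of length $c|I|$, which gives \eqref{fixed}. Since $\varphi$ is concave, $\varphi\ge\|\varphi\|_{C(I)}/4$ on $\frac12I$, and $\varphi\le3\|\varphi\|_{C(I)}$ on $2I\cap[-1,1]$. This gives the last two assertions.
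\end{proof}

\begin{lemma}\label{level}
Let $w\in A^*$ and $\overline w_I:=|I|^{-1}\int_Iw$. For each $0<\eta<1$ there is $\e\in(0,1)$, depending only on $\eta$ and $L^*$, such that
\[
|\{x\in I:w(x)<\e\overline w_I\}|\le\eta|I|
\]
for all intervals $I\subset[-1,1]$. Also, $w\in\D_p$ with $L$ depending only on $p$ and $L^*$.
\end{lemma}

\begin{proof}
An $A^*$ weight is doubling and belongs to $A_\infty$, with constants controlled by $L^*$ (see \cite{mt2000} and \cite[Chapter V]{stein}). The latter means that there is $\beta=\beta(\eta,L^*)\in(0,1)$ such that $\int_Ew\ge\beta\int_Iw$ whenever $E\subset I$ and $|E|\ge\eta|I|$. Thus $\e:=\beta/2$ will do. The case $\eta=1/2$ and \eqref{astar} give $W(I)\sim|I|^{1/p}\overline w_I$, and \eqref{Dp} follows.
\end{proof}

\begin{remark}
Let $\mathcal C$ be the middle-thirds Cantor set built on $[-1,1]$, and let $w(x)=\dist(x,\mathcal C)^\gamma$, $\gamma>0$. Each interval $I$ contains a point at distance at least $c|I|$ from $\mathcal C$, so $w\ge c\max_Iw$ on a subinterval of length $c|I|$. Hence $w$ is an $A^*$ weight with uncountably many zeros. If both $E$ and its complement meet every interval in positive measure, then $\chi_E\in\D_\infty\setminus A^*$.
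\end{remark}

For $I=[\cos\beta,\cos\alpha]$, $0\le\alpha<\beta\le\pi$, we call $\ell(I):=\beta-\alpha$ the \emph{angular length} of $I$. With $\theta:=(\alpha+\beta)/2$, we have $|I|=2\sin\theta\sin(\ell(I)/2)$, the midpoint of $I$ is $x_I=\cos\theta\cos(\ell(I)/2)$, and $\sin u\le2\sin\theta$ on $[\alpha,\beta]$. Therefore
\begin{equation}\label{ang}
\pi^{-1}\ell(I)\|\varphi\|_{C(I)}\le|I|\le\ell(I)\varphi(x_I).
\end{equation}

The Chebyshev partition of order $n$ consists of the intervals
\[
I_k:=[\cos(k\pi/n),\cos((k-1)\pi/n)],\qquad 1\le k\le n .
\]
Put $\theta_k:=(k-1/2)\pi/n$, $W_k:=W(I_k)$ and $\br i:=1+|i|$. Since $|I_k|=2\sin\theta_k\sin(\pi/(2n))$ and $\sin\theta_k\ge1/n$,
\begin{equation}\label{cheb}
\|\varphi\|_{C(I_k)}\le n|I_k|\le\pi\|\varphi\|_{C(I_k)},\qquad |I_j|\le\pi\br{j-k}|I_k| .
\end{equation}
Thus the convex hull of $I_j\cup I_k$ has length at most $\pi\br{j-k}^2|I_k|$, and for $w\in\D_p$,
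\begin{equation}\label{Wjk}
W_j\le c\br{j-k}^{2s}W_k .
\end{equation}
Finally, since $\|\cdot\|_{\ell_p}^\kappa$ is subadditive,
\begin{equation}\label{conv}
\Big\|\Big(\sum_k\br{j-k}^{-2/\kappa}a_k\Big)_j\Big\|_{\ell_p}\le c\|(a_k)\|_{\ell_p}.
\end{equation}

\section{Weighted moduli of smoothness}

Let $w$ be any weight and $f\in L_p^w$. Put
\[
\Phi_f(x,u):=\min_{0\le i\le r}w(x-ru/2+iu)\,|\Delta_u^r(f,x)| ,
\]
so that $\om(f,t)_w=\sup_{0<h\le t}\|\Phi_f(\cdot,h\varphi(\cdot))\|$. For $w\equiv1$ this is the Ditzian--Totik modulus. The \emph{averaged modulus} is
\[
\omt(f,t)_w:=t^{-1/p}\|\Phi_f(x,h\varphi(x))\|_{L_p([-1,1]\times(0,t),\,dx\,dh)}\le\om(f,t)_w .
\]
The \emph{local modulus} is
\begin{equation}\label{local}
\E(f,t)_w:=\sup\big\|\big(E_r(f,J_i)_w\big)_i\big\|_{\ell_p},
\end{equation}
where the supremum is over all finite families of intervals $J_i\subset[-1,1]$ with disjoint interiors and $\ell(J_i)\le t$. For $p=\infty$ it is simply $\sup_{\ell(J)\le t}E_r(f,J)_w$. Measuring smoothness by local approximation in this way goes back to Brudnyi \cite{br}.

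Clearly, $\E(f,t)_w$ is nondecreasing in $t$, vanishes for $f\in\Pi_r$, and satisfies
\begin{equation}\label{subadd}
\E(f,t)_w\le\|wf\|,\qquad \E(f+g,t)_w^\kappa\le\E(f,t)_w^\kappa+\E(g,t)_w^\kappa .
\end{equation}

\begin{remark}
For $w\in\D_p$, the local modulus can be expressed through differences with free nodes. Let
\[
G(x_0,\dots,x_r):=|J|^{-r(r-1)/2}\det\big[1,x_i,\dots,x_i^{r-1},f(x_i)\big]_{i=0}^r .
\]
Then
\[
E_r(f,J)_w\sim W(J)^{-r}\|w(x_0)\cdots w(x_r)\,G\|_{L_p(J^{r+1})}.
\]
Indeed, $|G|\le\sum_i|(f-Q)(x_i)|$ for every $Q\in\Pi_r$, which gives one inequality. For the other, restrict $x_1,\dots,x_r$ to $r$ subintervals of $J$ whose lengths and mutual distances are at least $|J|/(2r)$. Then $|G|\ge c|(f-Q)(x_0)|$, where $Q\in\Pi_r$ interpolates $f$ at $x_1,\dots,x_r$. Take the norm in $x_0$ first and use \eqref{growth}.
\end{remark}

\section{Relations between the moduli}

\begin{lemma}\label{upper}
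For any weight $w$, $f\in L_p^w$ and $t>0$,
\[
\om(f,t)_w\le c\,\E(f,2\pi rt)_w ,
\]
where $c$ depends only on $p$ and $r$.
\end{lemma}

\begin{proof}
Fix $0<h\le t$, and let $y_i(x):=x+(i-r/2)h\varphi(x)$ and $V(x):=[y_0(x),y_r(x)]$. The points $x\in(-1,1)$ with $V(x)\subset[-1,1]$ form an interval $X$, possibly empty. On $X$ we have $rh\varphi(x)/2\le1-|x|$, and so
\[
|y_i'(x)-1|\le\frac{rh|x|}{2\varphi(x)}\le\frac{|x|}{1+|x|}\le\frac12 .
\]
By \eqref{ang}, $\ell(V(x))\le\tau:=\pi rt$ for $x\in X$. Hence $V(x)$ lies in one of the intervals
\[
J_k:=\{\cos\theta:k\tau\le\theta\le\min\{(k+2)\tau,\pi\}\},\qquad 0\le k<\pi/\tau .
\]
Let $X_k:=\{x\in X:V(x)\subset J_k\}$. For any $Q\in\Pi_r$,
\[
\Phi_f(x,h\varphi(x))\le\sum_{i=0}^r\binom ri\big|w(f-Q)\big|(y_i(x)).
\]
A change of variables gives $\|\Phi_f(\cdot,h\varphi(\cdot))\|_{X_k}\le cE_r(f,J_k)_w$. It remains to take $\ell_p$ norms, separately over even and odd $k$.
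\end{proof}

\begin{theorem}[Whitney type inequality]\label{whitney}
Let $w\in A^*$ and $f\in L_p^w$. For an interval $J\subset[-1,1]$, put $\Gamma(J):=\{(x,u):u>0,\ x\pm ru/2\in J\}$. Then
\[
E_r(f,J)_w\le c|J|^{-1/p}\|\Phi_f\|_{L_p(\Gamma(J))}.
\]
\end{theorem}

\begin{proof}
After rescaling we may assume that $J=[0,1]$ and $\int_Jw=1$, so that $w\le L^*$ on $J$. For steps $h$ of either sign with $x,x+rh\in J$, write
\begin{equation}\label{nabla}
\nabla_hf(x):=\sum_{i=0}^r(-1)^i\binom rif(x+ih),\qquad \Psi(x,h):=\min_{0\le i\le r}w(x+ih)\,|\nabla_hf(x)| .
\end{equation}
The $L_p$ norm of $\Psi$ equals $2^{1/p}\|\Phi_f\|_{L_p(\Gamma(J))}$. Let $\lambda_0$ be any larger number.

Put $a:=1/(4r)$ and $\eta:=1/(16r^2)$, and take $\delta=\delta(r,\eta)$ from Lemma~\ref{measure}. By Lemma~\ref{level}, we can choose $\e\in(0,1)$ so that $Z:=\{x\in J:w(x)<\e\}$ has measure at most $\min\{\eta,\delta/(2r+2)\}$. The pairs $(x,h)$ with $h>0$ and a node in $Z$ form a set of measure at most $\delta/2$. So do the pairs with $\Psi>(2/\delta)^{1/p}\lambda_0$. For all other pairs with $h>0$,
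\[
|\nabla_hf(x)|\le\e^{-1}(2/\delta)^{1/p}\lambda_0 .
\]
By Lemma~\ref{measure}, there are $Q\in\Pi_r$ and $G\subset[0,1-a]$ with $|G|\ge1-a-2\eta$ such that
\[
|f-Q|\le c\lambda_0\quad\text{and}\quad w\ge\e\qquad\text{on }G .
\]

Now let $x\in J$ be arbitrary. Consider the steps $h\in(0,a)$ if $x\le1/2$, and $h\in(-2a,-a)$ if $x>1/2$. For these, $x+h,\dots,x+rh\in[0,1-a]$. The set $U(x)$ of those steps for which all these $r$ points lie in $G$ has measure at least $a-2r\eta=a/2$. For $h\in U(x)$,
\[
\min_{0\le i\le r}w(x+ih)\ge\min\{w(x),\e\}\ge\e w(x)/L^* .
\]
Since $\nabla_hQ=0$, it follows that
\[
w(x)|f(x)-Q(x)|\le w(x)|\nabla_hf(x)|+c\lambda_0\le c\Psi(x,h)+c\lambda_0 .
\]
Taking the $L_p$ norm over $h\in U(x)$, and then over $x\in J$, we get $\|w(f-Q)\|_J\le c\lambda_0$.
\end{proof}

\begin{corollary}\label{lower}
If $w\in A^*$, $f\in L_p^w$ and $0<t\le1$, then $\E(f,t/4)_w\le c\,\omt(f,t)_w$.
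\end{corollary}

\begin{proof}
Take the Chebyshev partition of order $N:=\lceil2\pi/t\rceil$ and put $J_k:=I_k\cup I_{k+1}$, so that $t/2\le\ell(J_k)\le t$. If $(x,u)\in\Gamma(J_k)$, then \eqref{ang} gives $ru\le t\varphi(x)$ and $\varphi(x)\le2\pi|J_k|/t$. Substituting $u=h\varphi(x)$ in Theorem~\ref{whitney}, we obtain
\[
E_r(f,J_k)_w\le ct^{-1/p}\|\Phi_f(x,h\varphi(x))\|_{L_p(J_k\times(0,t))}.
\]
Hence $\|(E_r(f,J_k)_w)_k\|_{\ell_p}\le c\,\omt(f,t)_w$. Every interval of angular length at most $t/4\le\pi/N$ lies in some $J_k$. For nonoverlapping subintervals of one $J_k$, the $\ell_p$ norm of their local errors is at most $E_r(f,J_k)_w$. This proves the corollary.
\end{proof}

\section{Auxiliary results}

In this section $w\in\D_p$. For the Chebyshev partition of order $n$, define $K_j\in\Pi_n$ by
\[
K_j(\cos\theta):=\frac{\sin\theta_j\,\cos n\theta}{n(\cos\theta-\cos\theta_j)} .
\]
We have $|\cos n\theta|=|\sin n(\theta-\theta_j)|$. By \eqref{ang}, $|\cos\theta-\cos\theta_j|$ is at least $\pi^{-1}|\theta-\theta_j|\sin\theta_j$ for $\theta\in[0,\pi]$, and it is at most $2|\theta-\theta_j|\sin\theta_j$ if $\cos\theta\in I_j$. Therefore
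\begin{equation}\label{kernel}
|K_j(\cos\theta)|\le\frac{2\pi}{1+n|\theta-\theta_j|}\quad(0\le\theta\le\pi),\qquad |K_j|\ge\frac1\pi\quad\text{on }I_j .
\end{equation}
For $P\in\Pi_n$ and $\nu\ge0$, put
\[
A_\nu(P):=\big\|\big(W_k|I_k|^\nu\|P^{(\nu)}\|_{C(I_k)}\big)_{k=1}^n\big\|_{\ell_p}.
\]
Parts (i) and (ii) of the next lemma are forms of the Bernstein and Marcinkiewicz inequalities of Mastroianni and Totik \cite{mt2000} and Erd\'elyi \cite{er}. We include a proof because it covers $\D_\infty$ and also yields (iii).

\begin{lemma}\label{poly}
Let $n\in\N$, $P\in\Pi_n$, $\nu\in\N\cup\{0\}$ and $\vt>0$. Then
\begin{enumerate}[\rm(i)]
\item $A_{\nu+1}(P)\le cA_\nu(P)$;
\item $A_\nu(P)\sim n^{-\nu}\|w\varphi^\nu P^{(\nu)}\|$;
\item $A_r(P)\le c\,\E(P,\vt/n)_w$;
\item $\E(P,t)_w\le c(nt)^rA_r(P)$ for $0<t\le\vt/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m:=\lceil2s+\nu+2/\kappa\rceil$ and $Q:=P^{(\nu)}$. The classical Markov and Bernstein inequalities give $|I_j|\|U'\|_{C(I_j)}\le c\|U\|_{C[-1,1]}$ for $U\in\Pi_{(m+1)n}$. Apply this to $K_j^mQ$ and to $K_j^m$. Since $K_j^mQ'=(K_j^mQ)'-(K_j^m)'Q$, \eqref{kernel} yields
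\[
|I_j|\|Q'\|_{C(I_j)}\le c\sum_k\br{j-k}^{-m}\|Q\|_{C(I_k)} .
\]
Multiply by $W_j|I_j|^\nu$ and use \eqref{cheb}, \eqref{Wjk} and \eqref{conv}.

(ii) and (iii). First let $\nu\in\{0,r\}$, with the convention $\Pi_0:=\{0\}$. Let $y\in I_k$ be a point where $|P^{(\nu)}|$ attains its maximum over $I_k$. For $M\in\N$, let $I_k'\subset I_k$ be an interval of the partition of order $Mn$ that contains $y$. By \eqref{cheb},
\[
|I_k|/(\pi M^2)\le|I_k'|\le\pi|I_k|/M .
\]
Let $T$ be the Taylor polynomial of $P$ of degree $\nu$ at $y$. For every $Q\in\Pi_\nu$, Markov's inequality and \eqref{fixed} give
\begin{align*}
|I_k'|^\nu|P^{(\nu)}(y)|&\le c\|T-Q\|_{C(I_k')}\le c\,\frac{\|w(T-Q)\|_{I_k'}}{W(I_k')}\\
&\le c\,\frac{\|w(P-Q)\|_{I_k'}}{W(I_k')}+c|I_k'|^{\nu+1}\|P^{(\nu+1)}\|_{C(I_k)} .
\end{align*}
Minimize over $Q$, multiply by $W_k(|I_k|/|I_k'|)^\nu$ and take $\ell_p$ norms. By \eqref{growth},
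\[
A_\nu(P)\le cM^{2s+2\nu}\big\|\big(E_\nu(P,I_k')_w\big)_k\big\|_{\ell_p}+cM^{-1}A_{\nu+1}(P),
\]
with $c$ independent of $M$. By (i), the last term is absorbed by the left side when $M$ is large. For $\nu=r$ we also require $M\ge\pi/\vt$, and we get (iii). For $\nu=0$ we get $A_0(P)\le c\|wP\|$, and the reverse inequality is trivial. Applying this case to $P^{(\nu)}$ and the weight $w\varphi^\nu$, and using Lemma~\ref{basic} and \eqref{cheb}, we obtain (ii) for all $\nu$.

(iv) Take a family admissible in \eqref{local}. Assign each of its intervals $J$ to an index $k$ such that $I_k$ contains a point where $|P^{(r)}|$ attains its maximum over $J$. Then $J\subset\widehat I_k:=\bigcup_{|j-k|\le\vt+1}I_j$, and $|J|\le cnt|I_k|$ by \eqref{ang} and \eqref{cheb}. Taylor's formula gives
\[
E_r(P,J)_w\le cW(J)(nt)^r|I_k|^r\|P^{(r)}\|_{C(I_k)} .
\]
The $\ell_p$ norm of the numbers $W(J)$, over all $J$ assigned to $k$, is at most $W(\widehat I_k)\le cW_k$. This proves (iv).
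\end{proof}

\begin{lemma}\label{step}
Let $m\in\N$ and $r\le n\le N\le\Lambda n$. Let $(I_j)$ be the Chebyshev partition of order $N$, and let $\chi_k$ be the characteristic function of $[-1,\cos(k\pi/N)]$, $1\le k<N$. There are $S_k\in\Pi_{n-r+1}$ such that, for all $j$,
\begin{equation}\label{stepest}
|\chi_k(x)-S_k(x)|\le c\br{j-k}^{-m}\qquad\text{for almost all }x\in I_j .
\end{equation}
If $n\ge r+2m+2$ and $j\in\{1,N\}$, the right side may be multiplied by $(1-|x|)/|I_j|$.
\end{lemma}

\begin{proof}
Put $\mu:=2m+2$ and $M:=\lfloor(n-r)/\mu\rfloor$. If $M=0$, then $N\le c$ and we take $S_k:=0$. Otherwise $M\sim N$. Let $I^*$ be an interval of the partition of order $M$ that contains $\cos(k\pi/N)$, and let $K\in\Pi_M$ be the corresponding polynomial in \eqref{kernel}. Then $|K|\le c\br{l-k}^{-1}$ on $I_l$, and
\[
\gamma:=\int_{-1}^1K^\mu\ge c|I^*|\ge cN^{-1}\sin(k\pi/N)\ge c|I_k| .
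\]
Hence $\gamma^{-1}K^\mu\le c|I_l|^{-1}\br{l-k}^{1-\mu}$ on $I_l$. Put $S_k(x):=\gamma^{-1}\int_x^1K^\mu$. Inside $I_j$, $|\chi_k(x)-S_k(x)|$ is the integral of $\gamma^{-1}K^\mu$ over $[x,1]$ if $j\le k$, and over $[-1,x]$ if $j>k$. Both assertions follow.
\end{proof}

\section{Direct theorem}

\begin{theorem}\label{direct}
Let $0<p\le\infty$, $w\in\D_p$, $r\in\N$, $\vt>0$ and $f\in L_p^w$. For every $n\ge r$ there is $P_n\in\Pi_n$ such that
\begin{equation}\label{d1}
\|w(f-P_n)\|\le c\,\E(f,\vt/n)_w
\end{equation}
and
\begin{equation}\label{d2}
\|w\varphi^\nu P_n^{(\nu)}\|\le cn^\nu\E(f,\vt/n)_w,\qquad\nu\ge r .
\end{equation}
The constants depend only on $p$, $r$, $\vt$, $L$ and, in \eqref{d2}, on $\nu$. If $w\in A^*$, the same is true with $\om$ or $\omt$ in place of $\E$, and $L^*$ in place of $L$.
\end{theorem}

We follow the familiar scheme of smoothing a piecewise polynomial (see \cite{dly,kacta,ksing}). The difference is that all the pieces are best \emph{weighted} approximants. Because of this, the weight enters only through the numbers $W(I)$ and never through its point values.

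\begin{proof}
We may assume that $\vt\le1$. (For the averaged modulus, note that $t^{1/p}\omt(f,t)_w$ is nondecreasing.) Take the Chebyshev partition of order $N:=\lceil2\pi n/\vt\rceil$. Let $Q_k\in\Pi_r$ be a best weighted approximant to $f$ on $I_k$, and let $F:=Q_k$ on $I_k$. With $e_k:=E_r(f,I_k\cup I_{k+1})_w$, $1\le k<N$, we have
\begin{equation}\label{d3}
\|w(f-F)\|+\|(e_k)\|_{\ell_p}\le c\,\E(f,\vt/n)_w .
\end{equation}

Let $Q^*\in\Pi_r$ be a best weighted approximant on $I_k\cup I_{k+1}$. By \eqref{fixed},
\[
W_i\|Q_i-Q^*\|_{C(I_i)}\le c\|w(Q_i-Q^*)\|_{I_i}\le ce_k,\qquad i=k,k+1 .
\]
Every $Q\in\Pi_r$ satisfies $\|Q\|_{C(I_j)}\le c\br{j-i}^{2r}\|Q\|_{C(I_i)}$. Together with \eqref{Wjk}, this shows that $d_k:=Q_{k+1}-Q_k$ satisfies
\[
W_j\|d_k\|_{C(I_j)}\le c\br{j-k}^{2s+2r}e_k,\qquad 1\le j\le N .
\]

Almost everywhere, $F=Q_1+\sum_{k=1}^{N-1}d_k\chi_k$. Take $S_k$ from Lemma~\ref{step} with $m:=\lceil2s+2r+2/\kappa\rceil$, and put
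\[
P_n:=Q_1+\sum_{k=1}^{N-1}d_kS_k\in\Pi_n .
\]
Then
\begin{equation}\label{d4}
\|w(F-P_n)\|_{I_j}\le cW_j\sum_k\br{j-k}^{-m}\|d_k\|_{C(I_j)}\le c\sum_k\br{j-k}^{-2/\kappa}e_k .
\end{equation}
Now \eqref{conv} and \eqref{d3} give \eqref{d1}. By Lemma~\ref{poly}(i)--(iii) and \eqref{subadd},
\[
n^{-\nu}\|w\varphi^\nu P_n^{(\nu)}\|\le c\,\E(P_n,\vt/n)_w\le c\,\E(f,\vt/n)_w+c\|w(f-P_n)\| ,
\]
which gives \eqref{d2}. If $w\in A^*$, apply these estimates with $\vt/4$ and use Corollary~\ref{lower}.
\end{proof}

\section{Inverse theorem}

\begin{theorem}\label{inverse}
Let $0<p\le\infty$, $w\in\D_p$, $r,n\in\N$, $\vt>0$ and $f\in L_p^w$. Then
\[
\E(f,\vt/n)_w+\om(f,\vt/n)_w\le cn^{-r}\Big(\sum_{k=1}^nk^{r\kappa-1}E_k(f)_w^\kappa\Big)^{1/\kappa},
\]
where $c$ depends only on $p$, $r$, $\vt$ and $L$.
\end{theorem}

\begin{proof}
Since $\vt$ is arbitrary, Lemma~\ref{upper} shows that it is enough to estimate $\E$. By Lemma~\ref{poly},
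\begin{equation}\label{i1}
\E(P,\vt/n)_w\le c(k/n)^r\|wP\|,\qquad P\in\Pi_k,\quad k\le n .
\end{equation}
Let $2^l\le n<2^{l+1}$, and let $P_i\in\Pi_{2^i}$ be a best weighted approximant to $f$. Write
\[
f=(f-P_l)+\sum_{i=0}^{l-1}(P_{i+1}-P_i)+P_0 .
\]
Here $P_0$ is a constant and $\|w(P_{i+1}-P_i)\|\le cE_{2^i}(f)_w$. So \eqref{subadd} and \eqref{i1} give
\[
\E(f,\vt/n)_w^\kappa\le cn^{-r\kappa}\sum_{i=0}^l2^{ir\kappa}E_{2^i}(f)_w^\kappa\le cn^{-r\kappa}\sum_{k=1}^nk^{r\kappa-1}E_k(f)_w^\kappa .\qedhere
\]
\end{proof}

\section{Realization functionals}\label{secreal}

Let
\[
R_r(f,n)_w:=\inf_{P\in\Pi_n}\big(\|w(f-P)\|+n^{-r}\|w\varphi^rP^{(r)}\|\big).
\]

\begin{theorem}\label{real}
Let $0<p\le\infty$, $w\in\D_p$, $r\in\N$, $\vt>0$, $f\in L_p^w$ and $n\ge r$. Then
\[
R_r(f,n)_w\sim\E(f,\vt/n)_w .
\]
If $w\in A^*$, then also $R_r(f,n)_w\sim\om(f,\vt/n)_w\sim\omt(f,\vt/n)_w$.
\end{theorem}

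\begin{proof}
The upper estimates of $R_r$ are contained in Theorem~\ref{direct}. By \eqref{subadd} and Lemma~\ref{poly}(ii),(iv), every $P\in\Pi_n$ satisfies
\[
\E(f,\vt/n)_w\le c\|w(f-P)\|+cn^{-r}\|w\varphi^rP^{(r)}\| .
\]
By Lemma~\ref{upper}, the same bound holds for the other two moduli.
\end{proof}

\begin{remark}\label{compare}
For the weights in Theorem~\ref{kthm}, \cite[Theorem 8.1]{k} shows that $\omega^*(f,t)\sim R_r(f,n)_w$ when $n$ is large and $t\sim1/n$. Hence $\omega^*(f,t)\sim\om(f,t)_w$ for small $t$. In particular, even for generalized Jacobi weights, no separate terms for the zeros are needed.
\end{remark}

\section{Necessity of the doubling condition}

Bernstein's inequality alone does not imply doubling, as Bondarenko and Tikhonov \cite{bt} have shown. The direct and inverse estimates together do imply it inside the interval.

\begin{theorem}\label{nec}
Let $0<p\le\infty$, $r\in\N$, let $w\in L_p$ be any weight, and let $\M$ be one of $\E$, $\om$, $\omt$. Suppose that \eqref{J} (for every $\vt>0$) and \eqref{B} hold for all $f\in L_p^w$, with constants independent of $f$ and $n$. Then, for every $0<b<1$, there is $c_b$ such that
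\[
W(2I)\le c_bW(I)\qquad\text{for all intervals }I\subset[-b,b] .
\]
If $p<\infty$ and $\M=\omt$, then also $w\le c_b|I|^{-1}\int_Iw$ almost everywhere on each such $I$.
\end{theorem}

\begin{proof}
By Lemma~\ref{upper}, \eqref{J} holds with $\M=\E$, and \eqref{B} holds with $\omt(f,\vt_0/n)_w$ on the left for some $\vt_0>0$. Let $K\subset(-1,1)$ be an arbitrary compact interval. In this proof, constants and the meaning of ``small'' may depend on $w$ and $K$.

\medskip\noindent
{\bf Step 1.} \emph{For all small intervals $I$ meeting $K$, all $n\in\N$ and $P\in\Pi_n$,}
\begin{equation}\label{T}
W(I)\big(\|P\|_{C(I)}+n^{-1}\|P'\|_{C(I)}\big)\le ce^{cn|I|}\|wP\| .
\end{equation}

Let $f\in C^r[-1,1]$. As $h\to0$, we have $h^{-r}\Delta^r_{h\varphi}(f,\cdot)\to\varphi^rf^{(r)}$ on $(-1,1)$. By Luzin's theorem, $w(\cdot+(i-r/2)h\varphi)\to w$ in measure on compact subintervals. Fatou's lemma and the inverse estimate therefore give
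\[
\|w\varphi^rf^{(r)}\|\le c\liminf_{t\to0}t^{-r}\omt(f,t)_w\le c\Big(\sum_{k=1}^\infty k^{r\kappa-1}E_k(f)_w^\kappa\Big)^{1/\kappa}.
\]
Take $f(x)=P(x)\cos(lnx)$ and $f(x)=P(x)\sin(lnx)$, where $l\in\{0,\dots,r\}$. Then $E_k(f)_w\le\|wP\|$ for all $k$. Taylor's formula for the trigonometric factor gives $E_k(f)_w\le2^{n-k}\|wP\|$ for $k-n\ge6rn$. Hence
\[
\Big\|w\varphi^r\sum_{j=0}^r\binom rj(\mathrm i\,l\,n)^{r-j}P^{(j)}\Big\|\le cn^r\|wP\|,\qquad 0\le l\le r .
\]
The sum is a polynomial in $l$ of degree at most $r$. Its coefficient $r(\mathrm in)^{r-1}P'$ is a fixed linear combination of its values at $l=0,\dots,r$. So $\|w\varphi^rP'\|\le cn\|wP\|$.

The operator $D:=\varphi^{2r}\frac d{dx}$ maps $\Pi_n$ into $\Pi_{n+2r}$. By iteration,
\[
\|wD^kP\|\le c^k\gamma_k\|wP\|,\qquad\gamma_k:=\prod_{j=0}^{k-1}(n+2rj).
\]
Now $D=d/d\sigma$, where $\sigma(x):=\int_0^x\varphi^{-2r}$. The inverse of $\sigma$ is holomorphic in a complex neighborhood of $\sigma(K)$, and so is its composition with any polynomial. Taylor's expansion in $\sigma$ gives, for small $I$,
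\[
\|P\|_{C(I)}\le\sum_{k=0}^\infty\frac{(c|I|)^k}{k!}|D^kP(x)|,\qquad x\in I .
\]
After multiplication by $w(x)$, the $k$th term has norm at most $z^k\gamma_k\|wP\|/k!$, where $z=c|I|$. For small $z$,
\[
\sum_{k=0}^\infty(2z)^k\gamma_k/k!=(1-4rz)^{-n/(2r)}\le e^{4nz},
\]
so this norm is at most $2^{-k}e^{4nz}\|wP\|$. Summing over $k$, we get the estimate of $P$ in \eqref{T}. Applying it to $DP$, we get the estimate of $P'$.

\medskip\noindent
{\bf Step 2.} \emph{$W(I)>0$ for every interval $I\subset[-1,1]$.}

Otherwise there is a maximal interval $[\alpha,\beta]\subsetneq[-1,1]$ on which $w=0$ almost everywhere. By symmetry, assume that $\beta<1$. Then $W([\beta-t,\beta+t])>0$ for all $t>0$. Let $T_n$ be the Chebyshev polynomial of degree $n$, and put
\[
P(x):=T_n\big(1+(x-\alpha)(\beta-x)/2\big).
\]
Then $|P|\le1$ on $[-1,1]\setminus(\alpha,\beta)$, so $\|wP\|\le\|w\|$. On the other hand, $P(\beta-t)\ge\frac12e^{c'n\sqrt t}$ for small $t$, with some $c'>0$. For a fixed small $t$ and $n\to\infty$, this contradicts \eqref{T}.

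It follows that $W(I)$ is bounded below on the intervals $I\subset[-1,1]$ whose length is bounded below.

\medskip\noindent
{\bf Step 3.} \emph{There is $c_2\ge1$ such that, for $y\in K$ and small $\delta$,}
\begin{equation}\label{valley}
\min\big\{W([y-13\delta,y]),\,W([y,y+13\delta])\big\}\le c_2W([y-\delta,y+\delta]).
\end{equation}

Let $\chi:=\chi_{[y,1]}$ and $B(t):=[y-t,y+t]$. At most one interval of a family in \eqref{local} has $y$ in its interior, so $\E(\chi,t)_w\le W(B(t))$. Let $P_j\in\Pi_{2^j}$ be a best weighted approximant to $\chi$. By \eqref{J},
\begin{equation}\label{chi}
\|w(\chi-P_j)\|\le c(\vt)W(B(\vt2^{-j})),\qquad 2^j\ge r .
\end{equation}
Use this with $\vt=1$, and apply \eqref{T} to $P_{j+1}-P_j$ on $B(2^{-j})$. By Step 2 the factor $W(B(2^{-j}))$ cancels, and we get
\[
\|P_{j+1}'-P_j'\|_{C(B(2^{-j}))}\le c2^j,\qquad j\ge j_0,
\]
where $j_0$ does not depend on $y$. Also, $\|wP_{j_0}\|\le c\|w\|$, so $\|P_{j_0}'\|_{C[-1,1]}\le c$ by finite dimensionality. Summing, we find $c_1\ge1$ such that $|P_j'|\le c_12^j$ on $B(2^{-j})$ for all $j\ge j_0$.

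Let $j$ be the largest integer with $13\delta c_12^j\le1/4$; then $j\ge j_0$ for small $\delta$. We have $|P_j-P_j(y)|\le1/4$ on $B(13\delta)$. Thus $|\chi-P_j|\ge1/4$ on one of the two halves of $B(13\delta)$, and the left side of \eqref{valley} is at most $4\|w(\chi-P_j)\|$. Since $2^{-j}<104c_1\delta$, \eqref{valley} follows from \eqref{chi} with $\vt=1/(104c_1)$.

\medskip\noindent
{\bf Step 4.} \emph{If a small interval $I$ meets $K$ and $W(2I)\le AW(I)$, then $W(3I)\le c(A)W(I)$.}

Take $f\in C^r$ with $0\le f\le1$, $f=1$ on $I$, $f=0$ outside $\frac32I$, and $|f^{(r)}|\le c|I|^{-r}$. For $t\le|I|/4$, Taylor's formula gives $\E(f,t)_w\le c(t/|I|)^rW(2I)$. By \eqref{J}, there are $n\le c(A)/|I|$ and $P\in\Pi_n$ with $\|w(f-P)\|\le W(I)/2$. Then $\|P\|_{C(I)}\ge1/2$ and $\|wP\|\le c(A)W(I)$. It remains to apply \eqref{T} on $3I$.

\medskip\noindent
{\bf Step 5.} \emph{The doubling property.}

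Let $K$ contain $[-b,b]$ in its interior, and fix a sufficiently small $\delta_1>0$. Write $I\subset[-b,b]$ as $[y-2\delta,y-\delta]$, and put
\[
H_k:=[y-2^k\delta,\,y-2^{k-1}\delta],\qquad g_k:=W(H_k),\qquad k\ge0 .
\]
Then $H_1=I$, and $H_0$ is the part of $2I$ to the right of $I$. By symmetry, it is enough to prove that $g_0\le cg_1$.

Suppose that $g_0>c_2g_1$, and let $k\ge1$ be the first index with $g_k\le c_2g_{k+1}$ or $2^k\delta\ge\delta_1$. Then $g_{k-1}>c_2g_k$, $g_k\le g_1$ and $H_k\subset K$. If $2^k\delta\ge\delta_1$, then $g_k$ is bounded below by Step 2, and $g_0\le\|w\|\le cg_1$.

Otherwise, apply \eqref{valley} with $H_k$ as the interval on its right side. This gives
\[
\min\big\{g_{k-1},\max\{g_{k+1},g_{k+2}\}\big\}\le c_2g_k .
\]
Since $g_{k-1}>c_2g_k$, we conclude that
\[
\max\{g_{k+1},g_{k+2}\}\le c_2g_k\le c_2^2g_{k+1}.
\]
As $2H_{k+1}\subset H_k\cup H_{k+1}\cup H_{k+2}$, we have $W(2H_{k+1})\le cg_{k+1}$. Finally, $H_0\subset3H_{k+1}$, and Step 4 yields $g_0\le cg_{k+1}\le cg_k\le cg_1$.

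\medskip\noindent
{\bf Step 6.} \emph{The case $p<\infty$, $\M=\omt$.}

Let $y\in I\subset[-b,b]$ be a Lebesgue point of $w^p$. Take $n:=\lceil C/|I|\rceil$ with a large constant $C\ge4$, and let $f:=\chi_E$, where $E:=[y-\e,y+\e]$ and $\e<1/n$. As $\e\to0$, the best approximants to $f$ from $\Pi_n$ tend to zero uniformly. So $E_n(f)_w\ge W(E)/2$ for small $\e$.

Put $x_i:=x-ru/2+iu$, and for each $i$ choose an adjacent index $i'\in\{0,\dots,r\}$. Then
\[
\Phi_f(x,u)^p\le c\sum_{i=0}^r\chi_E(x_i)\,w(x_{i'})^p .
\]
For $u=h\varphi(x)$, the map $(x,h)\mapsto(x_i,x_{i'})$ is injective and has Jacobian $\pm\varphi(x)$. Moreover, $\varphi(x)\ge c$ when $x_i\in E$ and $h\le1/n$. Therefore
\[
W(E)^p\le c\,\omt(f,1/n)_w^p\le cn|E|\,W([y-2/n,y+2/n])^p\le c|E|\,|I|^{-1}W(2I)^p .
\]
Divide by $|E|$, let $\e\to0$ and use Step 5. We get $\|w\|_{L_\infty(I)}^p\le c|I|^{-1}\int_Iw^p$. The assertion follows from Jensen's inequality if $p\le1$, and from $w^p\le\|w\|_{L_\infty(I)}^{p-1}w$ if $p>1$.
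\end{proof}

\begin{corollary}
Suppose that a weight $w\in L_p$ satisfies \eqref{Dp} for the intervals contained in some neighborhood of $\{-1,1\}$, and let $r\in\N$. Then \eqref{J} and \eqref{B} hold with $\M=\E$ if and only if $w\in\D_p$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorems~\ref{direct} and~\ref{inverse}. For necessity, a short interval lies either in the given neighborhood or in a fixed $[-b,b]$, and long intervals are covered by Step 2.
\end{proof}

The assumption at the endpoints cannot be dropped.

\begin{proposition}\label{endp}
For each $0<p\le\infty$ there is a weight $w\in L_p\setminus\D_p$ for which \eqref{J} and \eqref{B} hold with $r=1$ and $\M=\mathcal E^1_\varphi$. In fact, they hold whenever $w\in L_p$ and $v:=w\varphi\in\D_p$.
\end{proposition}

\begin{proof}
Let $v\in\D_p$; constants may depend on $w$. For each Chebyshev partition, replace the numbers $W_k$, also in the definition of $A_\nu$, by
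\[
W_k^*:=\|v\|_{I_k}/\|\varphi\|_{C(I_k)}\le W(I_k).
\]
These satisfy \eqref{Wjk} with a suitable $s$, and $W_k^*\le c(|I_k|/|I|)^sW(I)$ for $I\subset I_k$. Nothing else about the weight was used to prove Lemma~\ref{poly}(i) and the bound $A_0(P)\le c\|wP\|$, since \eqref{fixed} is trivial for constants. Thus $A_1(P)\le c\|wP\|$ for $P\in\Pi_n$.

Let $\ell(J)\le t\le1/n$, and let $z$ be the endpoint of $J$ at which $\varphi$ is least. By \eqref{ang}, $|x-z|\le ct\varphi(x)$ on $J$, and so $E_1(P,J)_w\le ct\|v\|_J\|P'\|_{C(J)}$. Grouping the intervals as in Lemma~\ref{poly}(iv), we get
\[
\mathcal E_\varphi^1(P,t)_w\le cntA_1(P)\le cnt\|wP\| .
\]
This is \eqref{i1} with $r=\vt=1$, and \eqref{B} follows as before.

In the proof of \eqref{d1}, only the first inequality in \eqref{d4} has to be checked with $W_j^*$ in place of $W_j$. If $1<j<N$, or if $n$ is bounded, then $W(I_j)\le cW_j^*$. In the remaining case, use the last assertion of Lemma~\ref{step} and the inequality $(1-|x|)/|I_j|\le\varphi(x)/\|\varphi\|_{C(I_j)}$, valid on $I_1$ and $I_N$. Hence \eqref{J} holds.

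It remains to give examples. Put $u(x):=\ln(2/(1-x))$ and
\[
w(x):=\begin{cases}
(1-x)^{-1/p}\,(1+u(x))^{-2/p},&p<\infty,\\
\exp\big(-\tfrac14\dist(u(x),\{0,1,4,9,\dots\})\big),&p=\infty .
\end{cases}
\]
In both cases $w\in L_p$, and $W(2I)/W(I)$ is unbounded on the intervals $I=[1-3\delta,1-\delta]$. If $p<\infty$, then $v^p$ is a Jacobi weight with exponents greater than $-1$ times a power of a logarithm, so it is doubling. If $p=\infty$, then $w(x)\sqrt{1-x}$ is decreasing and changes by a factor of at most $2$ when $1-x$ is doubled. So it lies in $\D_\infty$, and, as in Lemma~\ref{basic}, so does its product with $\sqrt{1+x}$.
\end{proof}

\section{Appendix}

The following version of Whitney's theorem allows an exceptional set of differences. Its proof is a measurable form of the self-correction argument of Rubinfeld and Sudan \cite{rs}; see \cite{abfky} for a related approximate version over the reals. We use Whitney's theorem \cite{wh} in this form: if $F$ is bounded on a compact interval and all its $r$th differences there are at most $1$ in absolute value, then $|F-Q|\le c(r)$ on that interval for some $Q\in\Pi_r$.

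\begin{lemma}\label{measure}
Let $r\in\N$, $a:=1/(4r)$ and $\eta>0$. There is $\delta=\delta(r,\eta)>0$ with the following property. Let $f$ be a measurable real function on $[0,1]$, let $\lambda>0$, and suppose that
\[
B:=\{(x,h):0\le x<x+rh\le1,\ |\nabla_hf(x)|>\lambda\}
\]
has planar measure at most $\delta$, where $\nabla_h$ is defined in \eqref{nabla}. Then there is $Q\in\Pi_r$ such that $|f-Q|\le c(r)\lambda$ on $[0,1-a]$ outside a set of measure at most $\eta$.
\end{lemma}

\begin{proof}
We may assume that $f$ is Borel and $\lambda=1$. Put $X:=[0,1-a]$, $b:=a/(2r)$, $H:=(0,b)$ and
\[
\delta:=\min\Big\{\frac{\eta b}2,\ \frac{b^2}{6r(r+1)^2}\Big\}.
\]
With $a_i:=(-1)^{i+1}\binom ri$, let
\[
g(x,h):=\sum_{i=1}^ra_if(x+ih)=f(x)-\nabla_hf(x),\qquad x\in X,\ h\in H .
\]
Let $F(x)$ be the smallest median of $g(x,\cdot)$, that is,
\[
F(x):=\inf\big\{y:|\{h\in H:g(x,h)\le y\}|\ge b/2\big\}.
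\]
This is a finite Borel function on $X$.

Fix any $x\in X$. For $h,k\in H$,
\[
g(x,h)-g(x,k)=\sum_{i=1}^ra_i\big(\nabla_kf(x+ih)-\nabla_hf(x+ik)\big),
\]
and all nodes lie in $[0,1]$. Hence $|g(x,h)-g(x,k)|\le2^{r+1}$ outside a subset of $H^2$ of measure at most $2r\delta$. Let
\[
H_x:=\{h\in H:|g(x,h)-F(x)|>2^{r+1}\}.
\]
If $h\in H_x$, then $|g(x,h)-g(x,k)|>2^{r+1}$ for a set of $k$ of measure at least $b/2$. Therefore
\begin{equation}\label{Hx}
|H_x|\le4r\delta/b<b/2\qquad\text{for every }x\in X .
\end{equation}

Next, let $u>0$ and $x,x+ru\in X$, and consider the pairs $(h,k)\in(0,b/(r+1))^2$. By \eqref{Hx}, those with $h+jk\in H_{x+ju}$ for some $0\le j\le r$ have measure at most $4r\delta$. Those with $(x+ih,u+ik)\in B$ for some $1\le i\le r$ have measure at most $r\delta$. Since $5r\delta<b^2/(r+1)^2$, some pair is of neither kind. For this pair we use the identity
\[
\sum_{j=0}^r(-1)^j\binom rj\,g(x+ju,h+jk)=\sum_{i=1}^ra_i\nabla_{u+ik}f(x+ih),
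\]
in which all nodes again lie in $[0,1]$. It gives $|\nabla_uF(x)|\le2^{2r+1}+2^r$. Thus \emph{all} $r$th differences of $F$ on $X$ are bounded by $c(r)$.

The function $F$ is bounded. Indeed, choose $A$ so that $|\{|F|>A\}|<|X|/(2r^2)$. For each $x\in X$ there is a step $u$, directed towards the farther endpoint of $X$ and with $|u|\le|X|/(2r)$, such that $|F(x+iu)|\le A$ for $1\le i\le r$. Then $|F(x)|\le2^rA+c(r)$. Whitney's theorem now gives $Q\in\Pi_r$ with $|F-Q|\le c(r)$ on $X$.

Finally, the set of $x$ for which $|\{h:(x,h)\in B\}|\ge b/2$ has measure at most $2\delta/b\le\eta$. For any other $x\in X$, \eqref{Hx} provides $h\in H\setminus H_x$ with $(x,h)\notin B$. Then $|f(x)-F(x)|\le1+2^{r+1}$, and so $|f(x)-Q(x)|\le c(r)$.
\end{proof}

\end{document}
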